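\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}
\newcommand{\pp}{\mathrm{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
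\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lyapunov exponents for systems of SPDEs\\ by integration by parts in the zero mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the small-noise bounds of Gess and Tsatsoulis on the top Lyapunov exponent of gradient reaction-diffusion systems forced by space-time white noise. When the minima of the potential form spheres, one integration by parts in the spatial mean replaces the higher-order expansion of the invariant measure. What remains is a leading-order Laplace estimate in one real variable. Synchronisation by noise is then derived directly from the ergodic theorem, with an almost sure exponential rate and without a restriction to quartic potentials.

\medskip\noindent\textbf{MSC 2020}: 60H15, 37H15, 37L30, 35K57
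\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the $\RR^n$-valued equation
\begin{equation}\label{eq:spde}
 \begin{cases}
  (\partial_t-\kappa\Delta)u=-\nabla V(u)+\sqrt{2\eps}\,\xi\quad\text{on }\RR_{>0}\times\TT,\\
  u|_{t=0}=f.
 \end{cases}
\end{equation}
Here $\TT=\RR/\mathbb Z$, $\kappa,\eps>0$, $V\geq0$ is a confining potential and $\xi$ is space-time white noise. Gess and Tsatsoulis \cite{GT24} bounded the top Lyapunov exponent $\ltop$ of \eqref{eq:spde} for small $\eps$, uniformly in $\kappa\geq\kappa_0$, and deduced synchronisation by noise. We give short and elementary proofs of their three main theorems.

The zero set $\M$ of $V$ is of one of two types. Each type comes with weights $\pp_i$, normalised by $\sum_i\pp_i=1$.
\begin{enumerate}[a.]
 \item Non-degenerate minima: $\M=\{w_1,\dots,w_m\}$, and the smallest eigenvalue $\lambda_{\min}(w_i)$ of $\nabla^2V(w_i)$ is positive. With $\lambda$ running over the $n$ eigenvalues of $\nabla^2V(w_i)$, we set
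 \begin{equation}\label{eq:pa}
  \pp_i\propto\prod_\lambda\frac1{\sinh\sqrt{\lambda/(4\kappa)}}.
 \end{equation}
 \item Degenerate minima: $V(z)=g(|z|^2)$, the set $\M$ consists of spheres of radii $r_1,\dots,r_m$, and $a_i:=4r_i^2g''(r_i^2)>0$. We set
 \begin{equation}\label{eq:pb}
  \pp_i\propto\frac{r_i^{n-1}}{\sinh\sqrt{a_i/(4\kappa)}},\qquad b_i:=\frac{a_i}{12\kappa}.
 \end{equation}
\end{enumerate}
These are the weights of \cite{GT24} in closed form, see Remark~\ref{rem:weights}. For the first type the result is the following.

\begin{theorem*}[see Theorem~\ref{thm:nondeg} below]
Let Assumptions~\ref{ass:general} and \ref{ass:minima}a hold and fix $\kappa_0>0$. For small $\eps$, uniformly in $\kappa\geq\kappa_0$,
\[
 \ltop\leq-\sum_{i=1}^m\pp_i\,\lambda_{\min}(w_i)+C\sqrt\eps .
\]
\end{theorem*}

The central result of \cite{GT24} concerns the second type, where the Hessian vanishes along $\M$ and the bound is of order $\eps$.

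\begin{theorem*}[see Theorem~\ref{thm:deg} below]
Let Assumptions~\ref{ass:general} and \ref{ass:minima}b hold and fix $\kappa_0>0$. For small $\eps$, uniformly in $\kappa\geq\kappa_0$,
\[
 \frac1\eps\ltop\leq-\sum_{i=1}^m\pp_i\,\frac{n-2-b_i-b_i^2}{r_i^2}+C\eps .
\]
\end{theorem*}

The first statement contains \cite[Theorem~3.4]{GT24}. The second contains \cite[Theorem~3.7]{GT24}, including its explicit threshold for $\kappa$ and its error term, see Remark~\ref{rem:compare}. The third result is \cite[Theorem~1.1]{GT24}, without the hypothesis made there that $V-\frac14|\cdot|^4$ has bounded third derivatives, and with a rate.

\begin{theorem}[Synchronisation by noise]\label{thm:sync}
Let Assumption~\ref{ass:general} hold, and suppose that either
\begin{enumerate}[i.]
 \item Assumption~\ref{ass:minima}a holds and $\kappa_0>0$ is arbitrary, or
 \item Assumption~\ref{ass:minima}b holds, $n\geq3$ and $\kappa_0=\frac16\max_ia_i$.
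\end{enumerate}
Then there is $\eps_0>0$ such that \eqref{eq:spde} synchronises, in the sense of Definition~\ref{def:sync}, whenever $\eps\leq\eps_0$ and $\kappa\geq\kappa_0$. Moreover, almost surely, the flow contracts the diameter of every bounded subset of $L^2(\TT;\RR^n)$ exponentially fast.
\end{theorem}

\subsection{Motivation and applications}

The guiding example is $V(z)=\frac14(|z|^2-1)^2$. Then \eqref{eq:spde} is the vector-valued Allen--Cahn equation, or the stochastic quantisation of the one-dimensional $O(n)$ model, and the bound reads
\[
 \frac1\eps\ltop\leq-(n-2)+\frac1{6\kappa}+\frac1{36\kappa^2}+C\eps .
\]
As in \cite{GT24}, this does not decide the sign of $\ltop$ for $n=2$ or for small $\kappa$. Applications to sampling, phase field models and spin systems are described in \cite[Section~1.1]{GT24}.

\subsection{Literature}

\paragraph{Lyapunov exponents and small-noise asymptotics}
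We know of no proof of the above estimates other than the one in \cite{GT24}. It adapts the expansions of Gaussian integrals due to Ellis and Rosen \cite{ER82,ER81}, a method since applied to the $\Phi^4_2$ measure in \cite{GST24}. We keep two short steps of \cite{GT24} and prove them again. Proposition~\ref{prop:fk} is \cite[Proposition~3.2]{GT24}, whose finite-dimensional version is in \cite{FGS17}, and Proposition~\ref{prop:scalar} is a variant of \cite[Proposition~3.5]{GT24}. Our integration by parts is modelled on the treatment of radially symmetric SDEs by Flandoli, Gess and Scheutzow \cite[Example~3.8]{FGS17}. Separating the mean of a loop from its fluctuation is a classical device for path integrals \cite{FK86}, and it is used for tail estimates in \cite[Section~2.1]{GT24}.

\paragraph{Synchronisation by noise}
The proof in \cite{GT24} constructs a compact attractor and checks the criterion of \cite{FGS17}, with local stability supplied by the stable manifold theorem \cite{Ru82,SV18}. We use none of these results. We do follow the plan of \cite{FGS17}: steer the system to a region where $V$ is convex, invoke local stability, and finish with a zero-one law. Almost sure exponential contraction of gradient SDEs is discussed in \cite[Appendix~B]{AJLR15}. Synchronisation for other classes of equations is treated in \cite{GT20} and, recently, in \cite{BG26,DG26,GGH26}.

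\subsection{Notation}

We write $\C=\C^0(\TT;\RR^n)$ and $L^2=L^2(\TT;\RR^n)$, with inner product $\langle\cdot,\cdot\rangle$. Vectors in $\RR^n$ are identified with constant functions, and $e_1$ is the first basis vector. We set
\[
 \bar u=\int_\TT u(x)\,\dd x,\qquad \V(u)=\int_\TT V(u(x))\,\dd x,\qquad \ell_k=4\pi^2\kappa k^2\quad(k\in\mathbb Z),
\]
so that $\sum_{k\neq0}\ell_k^{-1}=1/(12\kappa)$. In Sections~\ref{sec:asymptotics} and \ref{sec:lyapunov} we assume $\eps\leq1$ and $\kappa\geq\kappa_0$. There the constants $c,C,N>0$, and those implicit in $O(\cdot)$, depend only on $V$ and $\kappa_0$.

\subsection{Assumptions and general framework}

\begin{assumption}\label{ass:general}
The potential $V:\RR^n\to\RR_{\geq0}$ is of class $\C^4$, and its derivatives up to order four grow at most polynomially. There are $R,\alpha>0$ such that $\nabla^2V(z)\geq\alpha\,\Id$ for $|z|\geq R$.
\end{assumption}

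We fix $K\geq0$ such that $\nabla^2V\geq-K\,\Id$ everywhere.

\begin{assumption}\label{ass:minima}
The set $\M=\{V=0\}$ has one of the following forms.
\begin{enumerate}[a.]
 \item \textbf{Non-degenerate minima}: $\M=\{w_1,\dots,w_m\}$ and each $\nabla^2V(w_i)$ is positive definite.
 \item \textbf{Degenerate minima}: $n\geq2$, $V(z)=g(|z|^2)$ with $g\in\C^2(\RR_{\geq0})$, and $\M=\bigcup_{i=1}^m\{|z|=r_i\}$ with $r_i>0$ and $g''(r_i^2)>0$.
\end{enumerate}
\end{assumption}

\begin{remark}
These are the standing hypotheses of \cite{GT24}, except that we need no separate coercivity condition. Convexity outside a ball is printed there for every $R>0$, which would force $V$ to be convex. We require it for one $R$ only.
\end{remark}

Together the two assumptions give
\begin{equation}\label{eq:growth}
 V(z)\geq c\,\dist(z,\M)^2\qquad\text{for all }z\in\RR^n.
\end{equation}
Indeed, near $\M$ this is Taylor's formula, applied in case b to $\rho\mapsto g(\rho^2)$, whose second derivative at $r_i$ is $a_i$. For large $z$ it follows from uniform convexity along rays, and in between from compactness.

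\paragraph{Flow and invariant measure}
We use the following classical facts, see Appendix~\ref{app:flow}. Let $(\Omega,\mathcal F,\Prob)$ carry the noise and its time shifts $\theta_t$, and let $X$ be the stochastic convolution. The equation
\begin{equation}\label{eq:mild}
 u(t)=\ee^{t\kappa\Delta}f-\int_0^t\ee^{(t-s)\kappa\Delta}\nabla V(u(s))\,\dd s+X(t)
\end{equation}
has a unique global solution $u(t)=\varphi_t(\omega)f$ in $\C$. It depends continuously on $(f,X)$ in the supremum norm on bounded time intervals, and $\varphi$ is a cocycle. The unique invariant probability measure is
\begin{equation}\label{eq:gibbs}
 \nu(\dd u)\propto\exp\Big\{-\frac1\eps\V(u)+\frac1{2\eps}\|u\|_2^2\Big\}\,\mathcal N\big(0,\eps(1-\kappa\Delta)^{-1}\big)(\dd u).
\end{equation}
The skew product $\Theta_t(f,\omega)=(\varphi_t(\omega)f,\theta_t\omega)$ preserves $\nu\otimes\Prob$ and is ergodic, on the $\sigma$-algebra generated by $f$ and the noise at positive times. We write $\nu(F)=\int F\,\dd\nu$.

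\paragraph{Top Lyapunov exponent}
The derivative $h(t)=D\varphi_t(f)h(0)$ solves
\begin{equation}\label{eq:lin}
 (\partial_t-\kappa\Delta)h=-\nabla^2V(\varphi_tf)\,h,
\end{equation}
and $\ltop:=\lim_{t\to\infty}t^{-1}\log\|D\varphi_t(f)\|_{L^2\to L^2}$. The norm is at most $\ee^{Kt}$, so by Kingman's theorem the limit exists and is constant $\nu\otimes\Prob$-almost everywhere.

\subsection{Structure of the proof}

The starting point is the inequality $\ltop\leq\nu(\lambda_+)$, where
\begin{equation}\label{eq:lambda}
 \lambda_+(u):=\sup_{h\in H^1,\ \|h\|_2=1}\Big\{-\kappa\|\partial_xh\|_2^2-\langle\nabla^2V(u)h,h\rangle\Big\}.
\end{equation}
For degenerate minima, $\lambda_+(u)$ is at most $-\bar q$ plus terms of order $\eps$, where $q=2g'(|u|^2)$. The difficulty is that $\bar q$ typically has size $\sqrt\eps$, while its mean has size $\eps$. In \cite{GT24} this mean is found by expanding $\nu$ around $\M$ beyond leading order. That takes tubular coordinates in $L^2$, the Weingarten map, versions of Varadhan's lemma and Fernique's theorem that are uniform in $\kappa$, and a computation of Gaussian fourth moments in which all terms containing $g'''$ finally cancel. Two observations replace these steps.

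First, by symmetry we may take $u=\rho e_1+\sqrt\eps\psi$ with $\bar\psi=0$, and then
\[
 \rho\,\bar q=\partial_\rho\V(u)-\sqrt\eps\,\langle q,\psi_1\rangle .
\]
Against the weight $\rho^{n-2}\ee^{-\V/\eps}\dd\rho$, the first term can be integrated by parts, which produces the factor $\eps(n-2)$ exactly. Every term is then of order $\eps$ before averaging, so the leading-order behaviour of $\nu$ is all we need.

Second, this behaviour follows from Laplace's method in the variable $\rho$ alone, with $\psi$ frozen. We use the massless Gaussian law for $\psi$, so the density is just $\ee^{-\V/\eps}\leq1$. By \eqref{eq:growth}, all errors are then polynomial in $\|\psi\|_\infty$. No localisation or exponential moment is required, and uniformity in $\kappa$ follows by scaling.

For synchronisation we use that these estimates give $\nu(\lambda_+)<0$, which is more than $\ltop<0$. Since $\lambda_+$ is continuous, this controls differences of nearby solutions directly.

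\subsection{Outline}

Section~\ref{sec:asymptotics} contains the Laplace estimate and Section~\ref{sec:lyapunov} the two bounds on $\ltop$. Theorem~\ref{thm:sync} is proved in Section~\ref{sec:sync}.

\section{Asymptotic analysis}\label{sec:asymptotics}

Throughout this section Assumptions~\ref{ass:general} and \ref{ass:minima} are in force.

\subsection{Separating the zero mode}

Let $\psi=\kappa^{-1/2}(\beta-\bar\beta)$, where $\beta$ is a standard Brownian bridge in $\RR^n$. In the real Fourier basis, the coordinates of $\psi$ at frequencies $k\neq0$ are independent centred Gaussians of variance $1/\ell_k$. The law of $\psi$ is $O(n)$-invariant, and each moment of $\|\psi\|_\infty$ is bounded uniformly in $\kappa\geq\kappa_0$. In Sections~\ref{sec:asymptotics} and \ref{sec:lyapunov}, $\Exp$ is the expectation over $\psi$.

Under the Gaussian measure in \eqref{eq:gibbs}, a Fourier coordinate $s$ has density proportional to $\ee^{-(1+\ell_k)s^2/(2\eps)}$. The factor $\ee^{\|u\|_2^2/(2\eps)}$ removes the $1$ from this exponent. The zero mode thus becomes Lebesgue distributed, and the other modes acquire the law of $\sqrt\eps\psi$, up to the finite constant $\prod_{k\neq0}(1+1/\ell_k)^{n/2}$. Hence
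\begin{equation}\label{eq:split}
 \nu(F)\propto\Exp\int_{\RR^n}F(u)\,\ee^{-\V(u)/\eps}\,\dd z,\qquad u=z+\sqrt\eps\,\psi .
\end{equation}

We treat both types of minima at once. In case a, let $S=\RR^n$ and $d=n$. In case b, let $S=\{\rho e_1:\rho>0\}$, $d=1$ and $w_i=r_ie_1$. We identify the linear span of $S$ with $\RR^d$ and put
\[
 I(F):=\eps^{-d/2}\,\Exp\int_SF(u)\,\ee^{-\V(u)/\eps}\,\dd z,\qquad u=z+\sqrt\eps\,\psi .
\]
In case b, for $O(n)$-invariant $F$, the expectation of the integrand in \eqref{eq:split} depends only on $\rho=|z|$. Passing to polar coordinates for such $F$, we obtain
\begin{equation}\label{eq:ratio}
 \nu(F)=\frac{I(F)}{I(1)}\quad\text{in case a},\qquad
 \nu(F)=\frac{I(\rho^{n-1}F)}{I(\rho^{n-1})}\quad\text{in case b}.
\end{equation}

\subsection{Laplace asymptotics to leading order}

Partition $S$ into cells $S_1,\dots,S_m$ according to which $w_i$ is nearest. In both cases $\dist(z,\M)=|z-w_i|$ for $z\in S_i$. On $S_i$ we use the variables
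\[
 z=w_i+\sqrt\eps\,y,\qquad v=y+\psi,\qquad\text{so that}\quad u=w_i+\sqrt\eps\,v .
\]
Note that $y=\bar v$ and $\psi=v-\bar v$ are linear functions of $v$. We write $O_v(\eps^s)$ for any quantity whose modulus is at most $C\eps^s(1+\|v\|_\infty)^N$.

Taylor's formula holds globally in this notation. Let $G$ be a function on $\RR^n$ of polynomial growth which is $\C^j$ near $w_i$, and let $P$ be its Taylor polynomial of degree $j-1$ there. Then $|G(w_i+\zeta)-P(\zeta)|\leq C|\zeta|^j(1+|\zeta|)^N$, by smoothness for small $\zeta$ and by the growth bound otherwise. Thus
\begin{equation}\label{eq:taylor}
 G(u(x))=P(\sqrt\eps\,v(x))+O_v(\eps^{j/2})\qquad\text{uniformly in }x\in\TT .
\end{equation}

The matrix $H_i=\nabla^2V(w_i)$ is non-negative, and positive definite on $\RR^d$. In case b it equals $a_i\,e_1\otimes e_1$. We define
\[
 I_i(F):=\Exp\int_{\RR^d}F(v)\,\ee^{-\frac12\langle H_iv,v\rangle}\,\dd y .
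\]
Since $\langle H_iv,v\rangle=H_iy\cdot y+\langle H_i\psi,\psi\rangle$, this Gaussian integral factorises over the Fourier modes. In particular,
\begin{equation}\label{eq:Z}
 Z_i:=I_i(1)=(2\pi)^{d/2}\det(H_i|_{\RR^d})^{-1/2}\prod_{k\neq0}\det(\Id+H_i/\ell_k)^{-1/2}.
\end{equation}
The product is positive, at most $1$ and increasing in $\kappa$, so $c\leq Z_i\leq C$. In case b we also have
\begin{equation}\label{eq:sigma}
 \sigma_i:=\frac{I_i(\|\psi_1\|_2^2)}{Z_i}=\sum_{k\neq0}\frac1{\ell_k+a_i}\leq\frac1{12\kappa},
\end{equation}
where $\psi_1$ is the first component of $\psi$.

\begin{remark}\label{rem:weights}
Euler's product gives $\sqrt\lambda\prod_{k\geq1}(1+\lambda/\ell_k)=2\sqrt\kappa\sinh\sqrt{\lambda/(4\kappa)}$. So \eqref{eq:pa} and \eqref{eq:pb} say that $\pp_i\propto Z_i$ and $\pp_i\propto r_i^{n-1}Z_i$, respectively. The weights in \cite{GT24} are defined in the same way, with $Z_i$ replaced by
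\[
 \det\big(\Id+(1-\kappa\Delta)^{-1}(H_i-\Id)\big)^{-1/2},
\]
the determinant being taken on $\RR^d\oplus\{v:\bar v=0\}$. In the Fourier basis this equals $\det(H_i|_{\RR^d})^{-1/2}\prod_{k\neq0}\det\big((\ell_k\Id+H_i)/(\ell_k+1)\big)^{-1/2}$, which is $Z_i$ times a factor independent of $i$. The two sets of weights therefore coincide.
\end{remark}

We write $F\simeq F_i$ if, on each cell $S_i$,
\[
 F(u)=F_i(v)+\sqrt\eps\,G_i(v)+O_v(\eps),
\]
where $F_i$ is an even and $G_i$ an odd function on $\C$, both $O_v(1)$. This relation is preserved by sums and products.

\begin{lemma}\label{lem:laplace}\hfill
\begin{enumerate}[i.]
 \item If $F=O_v(\eps^s)$, then $I(F)=O(\eps^s)$.
 \item If $F\simeq F_i$, then $I(F)=\sum_{i=1}^mI_i(F_i)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=\V(u)/\eps$ and $A=\frac12\langle H_iv,v\rangle$. Changing variables on each cell,
\[
 I(F)=\sum_{i=1}^m\Exp\int_{\RR^d}\mathbf 1_{S_i}(z)\,F\,\ee^{-U}\,\dd y .
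\]
For $z\in S_i$ and every $x$ we have $\dist(u(x),\M)\geq\sqrt\eps\,(|y|-\|\psi\|_\infty)$. By \eqref{eq:growth}, and since $A\geq c|y|^2$, both $\mathbf 1_{S_i}(z)\ee^{-U}$ and $\ee^{-A}$ are bounded by
\[
 \Gamma:=\exp\big\{-c\,(|y|-\|\psi\|_\infty)_+^2\big\}.
\]
Integrating first in $y$, we find
\begin{equation}\label{eq:dom}
 \Exp\int_{\RR^d}(1+\|v\|_\infty)^N\,\Gamma\,\dd y\leq C\,\Exp(1+\|\psi\|_\infty)^{N+d}\leq C .
\end{equation}
This proves i.

By \eqref{eq:taylor}, $U=A+\sqrt\eps B+O_v(\eps)$, where $B=\frac16\int_\TT\nabla^3V(w_i)(v,v,v)\,\dd x$ is odd in $v$. The elementary inequality
\[
 |\ee^{-U}-(1+A-U)\ee^{-A}|\leq(U-A)^2\max\{\ee^{-U},\ee^{-A}\}
\]
therefore gives, for $z\in S_i$,
\begin{equation}\label{eq:pointwise}
 \mathbf 1_{S_i}(z)\,F\,\ee^{-U}=\big(F_i+\sqrt\eps\,(G_i-F_iB)\big)\ee^{-A}+O_v(\eps)\,\Gamma .
\end{equation}
If $z=w_i+\sqrt\eps y\notin S_i$, then $\eps|y|^2\geq c$, that is, $1=O_v(\eps)$. So \eqref{eq:pointwise} holds for all $y\in\RR^d$, and we may apply $\Exp\int\dd y$ to it. The term of order $\sqrt\eps$ drops out, because it is odd under $(y,\psi)\mapsto(-y,-\psi)$. The remainder is $O(\eps)$ by \eqref{eq:dom}.
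\end{proof}

\section{Estimates on the top Lyapunov exponent}\label{sec:lyapunov}

\subsection{A general upper bound}

It is immediate from \eqref{eq:lambda} that
\begin{equation}\label{eq:lip}
 \lambda_+(u)\leq K,\qquad|\lambda_+(u)-\lambda_+(\tilde u)|\leq\|\nabla^2V(u)-\nabla^2V(\tilde u)\|_\infty .
\end{equation}
Thus $\lambda_+$ is continuous on $\C$, of polynomial growth, and $\nu$-integrable.

\begin{proposition}\label{prop:fk}
Under Assumption~\ref{ass:general}, $\ltop\leq\nu(\lambda_+)$.
\end{proposition}

\begin{proof}
Testing \eqref{eq:lin} with $h$ gives $\frac12\partial_t\|h\|_2^2\leq\lambda_+(\varphi_tf)\|h\|_2^2$. Hence $\log\|D\varphi_t(f)\|_{L^2\to L^2}\leq\int_0^t\lambda_+(\varphi_sf)\,\dd s$. Divide by $t$ and apply Birkhoff's theorem.
\end{proof}

\subsection{Non-degenerate minima}

\begin{theorem}\label{thm:nondeg}
Let Assumptions~\ref{ass:general} and \ref{ass:minima}a hold and let $\kappa_0>0$. There are $\eps_0,C>0$ such that, for all $\eps\leq\eps_0$ and $\kappa\geq\kappa_0$,
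\[
 \ltop\leq\nu(\lambda_+)\leq-\sum_{i=1}^m\pp_i\,\lambda_{\min}(w_i)+C\sqrt\eps .
\]
\end{theorem}

\begin{proof}
We have $\lambda_+(w_i)=-\lambda_{\min}(w_i)$. By \eqref{eq:lip} and \eqref{eq:taylor}, $\lambda_+(u)=-\lambda_{\min}(w_i)+O_v(\sqrt\eps)$ on $S_i$. Lemma~\ref{lem:laplace} yields
\[
 I(\lambda_+)=-\sum_iZ_i\lambda_{\min}(w_i)+O(\sqrt\eps),\qquad I(1)=\sum_iZ_i+O(\eps).
\]
Since $c\leq Z_i\leq C$, the claim follows from \eqref{eq:ratio} and Proposition~\ref{prop:fk}.
\end{proof}

\subsection{Degenerate minima}

Let Assumptions~\ref{ass:general} and \ref{ass:minima}b hold. We write $u=\rho e_1+\sqrt\eps\psi$ and $q(x)=2g'(|u(x)|^2)$, so that
\begin{equation}\label{eq:hess}
 \nabla V(u)=q\,u,\qquad\nabla^2V(u)=q\,\Id+4g''(|u|^2)\,u\otimes u .
\end{equation}
The continuous function $2g'(|z|^2)$ equals $\nabla V(z)\cdot z/|z|^2$ for $z\neq0$. It therefore has polynomial growth and is $\C^3$ away from the origin.

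We first bound $\lambda_+$ in terms of $q$.

\begin{proposition}\label{prop:scalar}
On each cell $S_i$,
\[
 \lambda_+(u)\leq-\bar q+\frac{\|q-\bar q\|_2^2}{12\kappa}+O_v(\eps^2).
\]
\end{proposition}

\begin{proof}
The negative part of $4g''(|z|^2)z\otimes z$ has polynomial growth and vanishes near $w_i$. So \eqref{eq:hess} and \eqref{eq:taylor} with $j=4$ give $\nabla^2V(u)\geq(q-O_v(\eps^2))\,\Id$.

Let $Q$ be the periodic primitive of $q-\bar q$ with mean zero. For $\|h\|_2=1$, integrating by parts and completing the square,
\[
 \int_\TT\big(\kappa|\partial_xh|^2+q|h|^2\big)\dd x
 =\bar q+\int_\TT\big(\kappa|\partial_xh|^2-2Q\,h\cdot\partial_xh\big)\dd x
 \geq\bar q-\frac{\|Q\|_\infty^2}\kappa .
\]
Finally, $\|Q\|_\infty\leq\sum_{k\neq0}|\hat q(k)|/(2\pi|k|)\leq\|q-\bar q\|_2/\sqrt{12}$ by the Cauchy--Schwarz inequality.
\end{proof}

The next inequality is the key step. It involves no asymptotics. For $n=2$ we read $(n-2)\rho^{n-3}$ as $0$.

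\begin{proposition}\label{prop:ibp}
We have
\[
 I(\rho^{n-1}\bar q)\geq\eps\,I\big((n-2)\rho^{n-3}\big)-\sqrt\eps\,I\big(\rho^{n-2}\langle q,\psi_1\rangle\big).
\]
\end{proposition}

\begin{proof}
Fix $\psi$. By \eqref{eq:hess},
\[
 \partial_\rho\V(u)=\int_\TT q\,(\rho+\sqrt\eps\psi_1)\,\dd x=\rho\,\bar q+\sqrt\eps\,\langle q,\psi_1\rangle .
\]
On the other hand,
\[
 \int_0^\infty\rho^{n-2}\,\partial_\rho\V\,\ee^{-\V/\eps}\,\dd\rho
 =-\eps\int_0^\infty\rho^{n-2}\,\partial_\rho\ee^{-\V/\eps}\,\dd\rho
 \geq\eps\int_0^\infty(n-2)\rho^{n-3}\,\ee^{-\V/\eps}\,\dd\rho .
\]
Here the boundary term at infinity vanishes by \eqref{eq:growth}. The one at $0$ vanishes for $n\geq3$ and is positive for $n=2$. Combine the two displays and take the expectation. All terms are integrable by Lemma~\ref{lem:laplace}i.
\end{proof}

\begin{theorem}\label{thm:deg}
Let Assumptions~\ref{ass:general} and \ref{ass:minima}b hold and let $\kappa_0>0$. There are $\eps_0,C>0$ such that, for all $\eps\leq\eps_0$ and $\kappa\geq\kappa_0$,
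\begin{equation}\label{eq:main}
 \frac1\eps\ltop\leq\frac1\eps\nu(\lambda_+)\leq-\sum_{i=1}^m\pp_i\,\frac{n-2-b_i-b_i^2}{r_i^2}+C\eps,
 \qquad b_i=\frac{r_i^2g''(r_i^2)}{3\kappa}.
\end{equation}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:scalar} and \ref{prop:ibp} and Lemma~\ref{lem:laplace}i,
\begin{equation}\label{eq:three}
 \frac1\eps I(\rho^{n-1}\lambda_+)\leq
 I\Big(-(n-2)\rho^{n-3}+\rho^{n-2}\,\frac{\langle q,\psi_1\rangle}{\sqrt\eps}
 +\frac{\rho^{n-1}}{12\kappa}\,\frac{\|q-\bar q\|_2^2}\eps\Big)+C\eps .
\end{equation}
The function $2g'(|z|^2)$ vanishes at $w_i$, and its gradient there is $(a_i/r_i)e_1$. By \eqref{eq:taylor} with $j=3$, there is a quadratic form $P_i$ such that
\[
 \frac{q(x)}{\sqrt\eps}=\frac{a_i}{r_i}\,v_1(x)+\sqrt\eps\,P_i(v(x))+O_v(\eps).
\]
Since $v_1-\bar v_1=\psi_1$ and $\rho=r_i+\sqrt\eps\,\bar v_1$, it follows that
\[
 \rho\simeq r_i,\qquad
 \frac{\langle q,\psi_1\rangle}{\sqrt\eps}\simeq\frac{a_i}{r_i}\|\psi_1\|_2^2,\qquad
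 \frac{\|q-\bar q\|_2^2}\eps\simeq\frac{a_i^2}{r_i^2}\|\psi_1\|_2^2 .
\]
Indeed, the coefficient of $\sqrt\eps$ is linear in $v$ in the first relation and cubic in the other two. By Lemma~\ref{lem:laplace}ii and \eqref{eq:sigma}, the right-hand side of \eqref{eq:three} equals
\[
 \sum_{i=1}^mZ_i\,r_i^{n-3}\Big(-(n-2)+a_i\sigma_i+\frac{a_i^2\sigma_i}{12\kappa}\Big)+O(\eps).
\]
As $a_i\sigma_i\leq a_i/(12\kappa)=b_i$, the bracket is at most $-(n-2)+b_i+b_i^2$.

The same lemma gives $I(\rho^{n-1})=\sum_iZ_ir_i^{n-1}+O(\eps)$, which is at least $c$ for $\eps\leq\eps_0$. The function $\lambda_+$ is $O(n)$-invariant, as one sees by rotating $h$ together with $u$ in \eqref{eq:lambda}. So \eqref{eq:main} follows from \eqref{eq:ratio}, Remark~\ref{rem:weights} and Proposition~\ref{prop:fk}.
\end{proof}

\begin{remark}\label{rem:compare}
The statement of \cite[Theorem~3.7]{GT24} is
\begin{equation}\label{eq:GT}
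 \frac1\eps\ltop<-(n-2)\sum_{i=1}^m\frac{\pp_i}{r_i^2}+\frac{C_{\max}}\kappa\sum_{i=1}^m4g''(r_i^2)\,\pp_i+O(\eps),
\end{equation}
uniformly in $\kappa>C_{\max}\max_ia_i$. Here $C_{\max}=2\max\{\frac1{12},C_*^2\}\geq\frac16$, with $C_*$ a Sobolev constant. In this range $b_i\leq\frac12$, whence
\[
 \frac{b_i+b_i^2}{r_i^2}\leq\frac{3b_i}{2r_i^2}=\frac18\cdot\frac{4g''(r_i^2)}\kappa .
\]
Since $\frac18<C_{\max}$, \eqref{eq:main} implies \eqref{eq:GT}. For $\kappa\geq\frac14\max_ia_i$ we have $b_i+b_i^2\leq\frac49$, which gives the version with the factor $n-\frac52$ stated in the introduction of \cite{GT24}.
\end{remark}

\section{Synchronisation by noise}\label{sec:sync}

In this section $\eps$ and $\kappa$ are fixed, Assumption~\ref{ass:general} holds, and diameters are taken in $L^2$. Lemma~\ref{lem:diff} below shows that $\varphi_t$ extends continuously to $L^2$, and that the extension takes values in $\C$ for $t\geq1$.

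\begin{definition}\label{def:sync}
Equation \eqref{eq:spde} \emph{synchronises} if it has a weak pull-back attractor in $L^2$ consisting of one point. That is, there is a random variable $u_\infty$ in $L^2$ such that $\varphi_t(\omega)u_\infty(\omega)=u_\infty(\theta_t\omega)$ almost surely for each $t\geq0$, and, for each compact $B\subset L^2$,
\begin{equation}\label{eq:attract}
 \sup_{f\in B}\|\varphi_t(\theta_{-t}\omega)f-u_\infty(\omega)\|_2\to0\quad\text{in probability as }t\to\infty.
\end{equation}
\end{definition}

\paragraph{Differences of solutions}
The noise cancels in the difference of two solutions, so the following bounds are deterministic. Put $L=4R(K+\alpha)/\alpha$.

\begin{lemma}\label{lem:diff}
There is $C_1\geq\ee^K$ such that, for all $f,\tilde f\in\C$, the functions $u(t)=\varphi_tf$ and $h(t)=\varphi_t\tilde f-\varphi_tf$ satisfy the following.
\begin{enumerate}[i.]
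 \item $\|h(t)\|_p\leq\ee^{Kt}\|h(0)\|_p$ for $p\in\{2,\infty\}$, and $\|h(t+1)\|_\infty\leq C_1\|h(t)\|_2$.
 \item $\|h(t)\|_2^2\leq\ee^{-\alpha t}\|h(0)\|_2^2+(1-\ee^{-\alpha t})L^2/4$.
 \item If $|u|\geq R+L$ on $[0,t]\times\TT$, then $\|h(t)\|_2^2\leq\ee^{-\alpha t}\|h(0)\|_2^2$.
\end{enumerate}
By density, the bounds with an $L^2$-norm on the right extend to $\tilde f\in L^2$.
\end{lemma}

\begin{proof}
Let $W(z,\zeta)=(\nabla V(z+\zeta)-\nabla V(z))\cdot\zeta$. Then
\begin{equation}\label{eq:sub}
 (\partial_t-\kappa\Delta)|h|^2=-2\kappa|\partial_xh|^2-2W(u,h).
\end{equation}
Since $W(z,\zeta)\geq-K|\zeta|^2$, the scalar maximum principle gives $|h(s+t)|^2\leq\ee^{2Kt}\ee^{t\kappa\Delta}|h(s)|^2$. This implies i.

The segment from $z$ to $z+\zeta$ meets the ball $\{|\cdot|<R\}$ in a piece of length at most $2R$. Integrating $\nabla^2V$ along the segment,
\begin{equation}\label{eq:mono}
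 W(z,\zeta)\geq\alpha|\zeta|^2-2R(K+\alpha)|\zeta|=\alpha|\zeta|\Big(|\zeta|-\frac L2\Big)\geq\frac\alpha2\Big(|\zeta|^2-\frac{L^2}4\Big).
\end{equation}
If $|z|\geq R+L$, then either the segment misses the ball or $|\zeta|\geq L$. In both cases $W(z,\zeta)\geq\frac\alpha2|\zeta|^2$. Now integrate \eqref{eq:sub} over $\TT$ and apply Gronwall's lemma to obtain ii and iii.
\end{proof}

\paragraph{Local stability}
The argument of Proposition~\ref{prop:fk} also applies to the difference of two solutions, as long as it stays small.

\begin{proposition}\label{prop:local}
Let $0<\gamma<-\nu(\lambda_+)$. There is a measurable function $r(f,\omega)$ of $f$ and the noise at positive times, positive $\nu\otimes\Prob$-almost everywhere, such that for $\tilde f\in\C$
\[
 \|\tilde f-f\|_\infty<r(f,\omega)\quad\Longrightarrow\quad\|\varphi_t\tilde f-\varphi_tf\|_2\leq\ee^{-\gamma t}\quad\text{for all }t\geq0 .
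\]
\end{proposition}

\begin{proof}
Let $\lambda_+^\delta(u)=\sup_{\|h\|_\infty\leq\delta}\lambda_+(u+h)$. By \eqref{eq:lip}, this function is lower semicontinuous, at most $K$, and decreases to $\lambda_+$ as $\delta\searrow0$. Choose $\delta\in(0,1]$ with $\nu(\lambda_+^\delta)<-\gamma$. By Birkhoff's theorem,
\[
 M:=\sup_{t\geq0}\int_0^t\big(\lambda_+^\delta(\varphi_sf)+\gamma\big)\dd s
\]
is finite almost everywhere. We set $r=\delta\ee^{-M}/C_1$.

Let $u$ and $h$ be as in Lemma~\ref{lem:diff}, with $\|h(0)\|_\infty<r$. Let $\tau$ be the first time at which $\|h\|_\infty=\delta$. Up to time $\tau$,
\[
 \frac12\partial_t\|h\|_2^2=\int_0^1\Big(-\kappa\|\partial_xh\|_2^2-\langle\nabla^2V(u+sh)h,h\rangle\Big)\dd s\leq\lambda_+^\delta(u)\|h\|_2^2 ,
\]
so that $\|h(t)\|_2\leq\ee^{M-\gamma t}\|h(0)\|_2<\delta\ee^{-\gamma t}/C_1$. If $\tau\leq1$, Lemma~\ref{lem:diff}i gives $\|h(\tau)\|_\infty<\ee^Kr\leq\delta$. If $1<\tau<\infty$, it gives $\|h(\tau)\|_\infty\leq C_1\|h(\tau-1)\|_2<\delta$. Both contradict the definition of $\tau$. Hence $\tau=\infty$.
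\end{proof}

\paragraph{Global stability}
By Lemma~\ref{lem:diff}iii, one solution that stays far from the origin attracts all the others. A single long excursion therefore brings them within reach of Proposition~\ref{prop:local}.

\begin{proposition}\label{prop:global}
Let $0<\gamma<-\nu(\lambda_+)$. Almost surely, $\sup_{t\geq0}\ee^{\gamma t}\diam\varphi_tB<\infty$ for every bounded $B\subset L^2$.
\end{proposition}

\begin{proof}
Let $D(f)$ be the closed $L^2$-ball of radius $L$ around $f$, and let
\[
 \Ev=\Big\{(f,\omega):\ \sup_{t\geq0}\ee^{\gamma t}\diam\varphi_t(\omega)D(f)<\infty\Big\}.
\]
We first show that $\Ev$ has positive measure. Since $\nu$ has full support in $\C$, there is $f_*\in\C$ with $\min_\TT|f_*|>R+L+1$ and $r(f_*,\cdot)>0$ almost surely. Choose $\eta\in(0,1)$ with $\Prob(r(f_*,\cdot)>2\eta)>0$, and then $T>1$ with $C_1L\ee^{-\alpha(T-1)/2}\leq\eta$. The events
\[
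 \Ev_1=\Big\{\sup_{t\leq T}\|\varphi_t(\omega)f-f_*\|_\infty<\eta\Big\},\qquad
 \Ev_2=\big\{r(f_*,\theta_T\omega)>2\eta\big\}
\]
are independent under $\nu\otimes\Prob$, and $\Ev_2$ has positive measure. So does $\Ev_1$. Indeed, $u\equiv f_*$ solves \eqref{eq:mild} with initial condition $f_*$ and the continuous path
\[
 X_*(t)=f_*-\ee^{t\kappa\Delta}f_*+\int_0^t\ee^{s\kappa\Delta}\nabla V(f_*)\,\dd s .
\]
The solution is continuous in $(f,X)$, and the law of $(f,X)$ charges every neighbourhood of $(f_*,X_*)$, see Appendix~\ref{app:flow}.

On $\Ev_1$, parts iii and i of Lemma~\ref{lem:diff} give $\|\varphi_T\tilde f-\varphi_Tf\|_\infty\leq\eta$ for all $\tilde f\in D(f)$. Hence $\|\varphi_T\tilde f-f_*\|_\infty<2\eta$. On $\Ev_1\cap\Ev_2$, Proposition~\ref{prop:local} then yields $\diam\varphi_{T+t}D(f)\leq2\ee^{-\gamma t}$. Thus $\Ev\supset\Ev_1\cap\Ev_2$ has positive measure.

By Lemma~\ref{lem:diff}ii, $\varphi_sD(f)\subset D(\varphi_sf)$, so $\Theta_s^{-1}\Ev\subset\Ev$ for all $s\geq0$. By ergodicity $\Ev$ has full measure. Consequently, for almost every $(f,\omega)$ we have $\Theta_j(f,\omega)\in\Ev$ for all $j\in\mathbb N$. If $B$ is bounded, Lemma~\ref{lem:diff}ii gives $\varphi_jB\subset D(\varphi_jf)$ for large $j$, and the claim follows.
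\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sync}}
In case ii we have $b_i\leq\frac12$, so $n-2-b_i-b_i^2\geq\frac14$. Hence, in both cases, Theorems~\ref{thm:nondeg} and \ref{thm:deg} provide $\eps_0$ such that $\nu(\lambda_+)<0$ for $\eps\leq\eps_0$ and $\kappa\geq\kappa_0$. Proposition~\ref{prop:global} gives the exponential contraction.

It remains to construct $u_\infty$. Let $f_0$ have law $\nu$ and be independent of $\omega$, and put $Y_t=\varphi_t(\theta_{-t}\omega)f_0$. For $s\geq t$, $Y_s$ is the image under $\varphi_t(\theta_{-t}\omega)$ of the point $\varphi_{s-t}(\theta_{-s}\omega)f_0$, which has law $\nu$. So for every ball $B\subset L^2$ and every $\eta>0$,
\[
 (\nu\otimes\Prob)\Big(\sup_{f\in B\cup\{f_0\}}\|\varphi_t(\theta_{-t}\omega)f-Y_s\|_2>\eta\Big)\leq2\nu(B^{\mathrm c})+\Prob(\diam\varphi_tB>\eta).
\]
The right-hand side vanishes if we first let $t\to\infty$ and then let $B$ increase to $L^2$. Therefore $(Y_t)$ is Cauchy in probability, and its limit $u_\infty$ satisfies \eqref{eq:attract} for every bounded $B$. Taking $B=\{0\}$ shows that $u_\infty$ is a function of $\omega$ alone. Finally, with limits in probability,
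\[
 \varphi_s(\omega)u_\infty(\omega)=\lim_{t\to\infty}\varphi_{t+s}(\theta_{-t}\omega)0=u_\infty(\theta_s\omega).
\]
This completes the proof. \qed

\appendix

\section{The flow and its invariant measure}\label{app:flow}

We indicate why the classical facts quoted in the introduction hold under Assumption~\ref{ass:general}.

For $f\in\C$ and any continuous path $X$ in $\C$ with $X(0)=0$, a fixed point argument gives a unique local solution of \eqref{eq:mild}, continuous in $(f,X)$. The function $\zeta=u-X$ solves a heat equation with bounded right-hand side. Hence $\partial_t\zeta$ and $\Delta\zeta$ lie in $L^p_{\mathrm{loc}}$ at positive times, for all $p<\infty$. The same holds for differences of solutions and for solutions of \eqref{eq:lin}, which justifies the energy identities and comparisons above. Blow-up is excluded by the maximum principle and
\[
 (\partial_t-\kappa\Delta)|\zeta|^2\leq(2K+1)|\zeta|^2+|\nabla V(X)|^2 .
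\]
Uniqueness gives the cocycle property.

The Gaussian law of $X$ has full support among continuous paths on $[0,T]$ starting at $0$, because its Cameron--Martin space contains all smooth such paths. Likewise $\nu$ has full support in $\C$, being equivalent to a Gaussian measure with Cameron--Martin space $H^1$.

For the invariant measure we use \cite[Theorems~2.6, 3.4 and Section~4]{HSV07}. Consider $\dd x=(\mathcal Lx+U'(x))\,\dd t+\sqrt2\,\dd W$, with $W$ a cylindrical Wiener process and $U$ bounded above. Under the conditions (A1)--(A4) of that paper, its unique invariant probability measure is proportional to $\ee^{U}\mathcal N(0,-\mathcal L^{-1})$. We apply this on $\C\subset L^2$ with
\[
 x=u/\sqrt\eps,\qquad\mathcal L=\kappa\Delta-\frac\alpha2,\qquad U(x)=\frac\alpha4\|x\|_2^2-\frac1\eps\V(\sqrt\eps x).
\]
Conditions (A1) and (A2) concern only $\mathcal L$ and hold in one space dimension. Condition (A3) is the polynomial growth of $U'$ and $U''$. The dissipativity condition (A4) and the upper bound on $U$ follow from $W(z,\zeta)\geq\alpha|\zeta|(|\zeta|-L/2)$ in \eqref{eq:mono}. The resulting measure is \eqref{eq:gibbs}, since the mass cancels as in the derivation of \eqref{eq:split}.

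Being unique, $\nu$ is ergodic for the Markov semigroup. If $\Ev$ is $\Theta$-invariant, then $\chi(f)=\Prob(\omega:(f,\omega)\in\Ev)$ is invariant under the semigroup, hence $\nu$-almost everywhere constant. Moreover, $\chi(\varphi_tf)$ is the conditional probability of $\Ev$ given $f$ and the noise on $[0,t]$, so it converges to $\mathbf 1_\Ev$. Thus $\Ev$ has measure $0$ or $1$.

\end{document}
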